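# Local existence of smooth solutions to Israel–Stewart models far from equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Israel–Stewart equations for a relativistic fluid with bulk and shear viscosity, including the coupling of the shear stress to the vorticity. We prove that the Cauchy problem is locally well posed in $H^s$, $s>5/2$, at every state that is causal and remains so under small changes of the state and of the transport coefficients. The viscous stresses need not be small, and the characteristic speeds may cross. For generic coefficients these states fill the interior of the causal region, and the result fails on every larger open set. The proof eliminates the constraints and builds a Lax symmetrizer for the whole reduced symbol. It also applies when the fluid is coupled to the Einstein equations. Finally, we show by an example that causality alone does not imply strong hyperbolicity.

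## 1. Introduction

We consider a relativistic viscous fluid in Minkowski space, with metric $g$ of signature $(-+++)$, governed by

$$
\begin{cases}
\nabla_\mu T^{\mu\nu}=0,\qquad \nabla_\mu(nu^\mu)=0,\\
D\Pi+d_0\theta+d_1\,\pi:\sigma=R_\Pi,\\
\langle D\pi\rangle+2h_0\sigma+h_1\theta\pi+h_2\langle\pi\sigma\rangle+h_3\langle\pi\omega\rangle+h_4(\pi:\sigma)\pi=R_\pi,
\end{cases}\tag{1.1}
$$

with the constraints

$$
u^\mu u_\mu=-1,\qquad \pi^{\mu\nu}=\pi^{\nu\mu},\qquad \pi^{\mu\nu}u_\nu=0,\qquad \pi^\mu{}_\mu=0.\tag{1.2}
$$

Here

- $\varepsilon$, $n$, $u$ are the energy density, the baryon density and the four-velocity, and $P=P(\varepsilon,n)$ is a smooth equilibrium pressure;
- $\Pi$ and $\pi$ are the bulk and shear stresses, and $T=\varepsilon\, u\otimes u+(P+\Pi)\Delta+\pi$ with $\Delta=g+u\otimes u$;
- $\langle\cdot\rangle$ is the projection onto symmetric traceless tensors orthogonal to $u$;
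- $D=u^\mu\nabla_\mu$, $\theta=\nabla_\mu u^\mu$, $\sigma=\langle\nabla u\rangle$, and $\omega_{\mu\nu}$ is the antisymmetric part of $\Delta_\mu^\alpha\nabla_\alpha u_\nu$;
- the scalar coefficients $d_i,h_i$ and the sources $R_\Pi$, $R_\pi=\langle R_\pi\rangle$ are smooth isotropic functions of $(\varepsilon,n,\Pi,\pi)$.

System (1.1) contains the theory of Israel and Stewart [13] without heat flow. It also contains the equations of Denicol, Niemi, Molnár and Rischke (DNMR) [7] in the form used to simulate heavy-ion collisions. For the latter, in the usual notation,

$$
d_0=\frac{\zeta+\delta_{\Pi\Pi}\Pi}{\tau_\Pi},\quad d_1=\frac{\lambda_{\Pi\pi}}{\tau_\Pi},\quad h_0=\frac{2\eta+\lambda_{\pi\Pi}\Pi}{2\tau_\pi},\quad h_1=\frac{\delta_{\pi\pi}}{\tau_\pi},\quad h_2=\frac{\tau_{\pi\pi}}{\tau_\pi},\quad h_4=0,
$$

and $h_3$ is $-2$ or $0$ according as the vorticity term is kept or dropped. In these applications $\pi$ is comparable to $P$, so the equations must be understood far from equilibrium.

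The linearization at equilibrium was analyzed by Hiscock and Lindblom [12]. For bulk viscosity alone, nonlinear causality and Sobolev well-posedness are due to Bemfica, Disconzi and Noronha [2]. With shear viscosity, Bemfica, Disconzi, Hoang, Noronha and Radosz [1] found separate necessary conditions and sufficient conditions for causality, and solved the Cauchy problem in Gevrey classes. The Sobolev problem is raised in the survey [8].

The closest work is that of Cordeiro, Speranza, Bemfica, Disconzi and Noronha [6], announced in [5]. They characterize the causal states. Under additional algebraic hypotheses, they also prove strong hyperbolicity and Sobolev well-posedness, with or without gravity. Their conditions for well-posedness are sufficient ones, and both [1] and [6] leave the vorticity term aside. This leaves the question of whether causality is by itself enough for well-posedness and, if it is not, what must be added.

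There are three obstacles. First, the constraints (1.2) are handled in [1, 6] by enlarging the system, which introduces characteristics that the fluid does not have. Second, for $\pi\ne0$ the acoustic tensor is in general not symmetric, and its eigenvalues cross. A symmetrizer built from eigenvectors need not then be smooth. Third, the symbol is simple only in the rest frame of the fluid, while the data are given on a hypersurface that is not orthogonal to $u$.

We follow the strategy introduced by Bianchini and Natalini [3] for incompressible mixtures. They remove the constraint by projection, give up the Friedrichs symmetrizer, and construct a Lax symmetrizer for the entire projected symbol, to be used through paradifferential calculus. Their symmetrizer is built from eigenvectors. Ours comes from a normal form, obtained by splitting the velocity with the symbol of the Leray projector, and it stays smooth where speeds cross.

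The outcome is that *causality implies well-posedness as soon as it is stable under perturbation* (Theorem 3.1). We give an explicit necessary and sufficient test for this stability (Proposition 2.2). For generic coefficients it holds in the whole interior of the causal region, and the theorem is then optimal (Theorem 3.2). The stability assumption cannot be dropped from the construction (Section 5). Diffusion currents and terms quadratic in the gradients are not considered.

### 1.1. Plan of the paper

Section 2 reduces the system, puts its symbol in normal form and identifies the stably causal states. Section 3 contains the main result, the construction of the symmetrizer and the proof of optimality. Section 4 treats the coupling to gravity. Section 5 presents a causal model that is not strongly hyperbolic.

## 2. General setting

### 2.1. Basic formulation

Write $u=(\sqrt{1+|v|^2},v)$. Let $e_1,e_2,e_3$ be the images of the coordinate vectors under the pure boost taking $\partial_t$ to $u$. Then (1.2) says that $\pi=\pi_{ij}\,e_i\otimes e_j$ for a symmetric traceless $3\times3$ matrix, again denoted by $\pi$. We call $\phi=(\varepsilon,n,\Pi,\pi)\in\mathbb R^8$ the *state*, and we take $U=(v,\phi)\in\mathbb R^{11}$ as the unknown. The constraints now hold identically.

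**Assumption.** The state ranges in an open, rotation invariant set $\mathcal U$ on which
$$
M:=E\,I+\pi\ \text{ is positive definite},\qquad E:=\varepsilon+P+\Pi .
$$
This is the standing assumption (A3) of [1].

For a variation $\dot U$, set $w_i=e_i\cdot\dot u$ and $\phi'=(\dot\varepsilon,\dot n,\dot\Pi,\pi')$. Here $\pi'_{ij}$ is the $e_i\otimes e_j$ component of the variation of the spacetime tensor $\pi$. It differs from $\dot\pi_{ij}$ by a term linear in $\dot v$. Hence $G(U):\dot U\mapsto(w,\phi')$ is block triangular and invertible. The variation of $T$ is

$$
\dot T=\varepsilon'\,u\otimes u+(Mw)_i\,(u\otimes e_i+e_i\otimes u)+\big[(P_\varepsilon\varepsilon'+P_nn'+\Pi')\delta_{ij}+\pi'_{ij}\big]e_i\otimes e_j .
$$

We identify a covector $\zeta$ with its components $(\zeta_0,\xi)$, where $\zeta_0=\zeta(u)$ and $\xi_i=\zeta(e_i)$. Projecting (1.1) on the frame $(u,e_i)$ gives the equivalent system

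$$
L(dx^\mu)\,G(U)\,\partial_\mu U=F(U),\qquad L(\zeta)=\zeta_0I+\begin{pmatrix}0&M^{-1}B(\xi)\\ C(\xi)&0\end{pmatrix}.\tag{2.1}
$$

The source $F$ is smooth. With $\hat\sigma=\langle\xi w^T\rangle$ and $\hat\omega=\frac12(\xi w^T-w\xi^T)$, the blocks are

$$
\begin{aligned}
B(\xi)\phi'&=(P_\varepsilon\varepsilon'+P_nn'+\Pi')\,\xi+\pi'\xi,\\
C(\xi)w&=\big(\xi\cdot Mw,\ \ n\,\xi\cdot w,\ \ d_0\,\xi\cdot w+d_1\,\pi\xi\cdot w,\ \ C_\pi w\big),\\
C_\pi w&=2h_0\hat\sigma+h_1(\xi\cdot w)\pi+h_2\langle\pi\hat\sigma\rangle+h_3\langle\pi\hat\omega\rangle+h_4(\pi\xi\cdot w)\pi .
\end{aligned}
$$

The symbol depends analytically on the list of numbers
$$\kappa=(E,n,\pi,P_\varepsilon,P_n,d_0,d_1,h_0,\dots,h_4),$$
which is a smooth function of $\phi$. Define the *acoustic tensor* $Q(\xi)=B(\xi)C(\xi)$. Then

$$
\det L(\zeta)=\zeta_0^5\,\det\big(\zeta_0^2I-M^{-1}Q(\xi)\big).\tag{2.2}
$$

Let $|\xi|=1$ and $\rho=\xi\cdot\pi\xi$. Direct computation gives

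$$
\begin{aligned}
2\hat\sigma\xi&=w+\tfrac13(\xi\cdot w)\xi,\\
\langle\pi\hat\sigma\rangle\xi&=\tfrac14(\rho w+\pi w)-\tfrac1{12}\big[(\xi\cdot w)\pi\xi+(\pi\xi\cdot w)\xi\big],\\
\langle\pi\hat\omega\rangle\xi&=\tfrac14(\rho w-\pi w)+\tfrac14\big[(\xi\cdot w)\pi\xi-(\pi\xi\cdot w)\xi\big].
\end{aligned}
$$

Therefore

$$
Q=a_0I+a_1\pi+k_0\,\xi\xi^T+k_1(\pi\xi)\xi^T+k_2\,\xi(\pi\xi)^T+h_4(\pi\xi)(\pi\xi)^T,\tag{2.3}
$$

where

$$
\begin{gathered}
a_0=h_0+\tfrac14(h_2+h_3)\rho,\qquad a_1=\tfrac14(h_2-h_3),\qquad k_0=EP_\varepsilon+nP_n+d_0+\tfrac13h_0,\\
k_1=h_1-\tfrac1{12}h_2+\tfrac14h_3,\qquad k_2=P_\varepsilon+d_1-\tfrac1{12}h_2-\tfrac14h_3 .
\end{gathered}\tag{2.4}
$$

We call the eigenvalues of $M^{-1}Q(\xi)$, for $|\xi|=1$, the *roots*. They are the squares of the characteristic speeds in the rest frame.

**Definition 2.1.** A state is *causal* if its roots lie in $[0,1]$ for every unit vector $\xi$. For $z\in\mathbb R^5$, let $\mathcal K_z$ be the set of causal states of the model obtained by adding the constant $z$ to $(d_0,d_1,h_0,h_1,h_2)$, and put $\mathcal K=\mathcal K_0$. A state $\phi$ is *stably causal* if $\phi_1\in\mathcal K_z$ for all $(\phi_1,z)$ near $(\phi,0)$. The open set of stably causal states is denoted by $\mathcal O$.

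The functions $h_3$ and $h_4$ are not perturbed, so a DNMR model is compared only with other DNMR models.

### 2.2. A new formulation

Fix a unit vector $\xi$, and let $\mathbb P=I-\xi\xi^T$ be the symbol of the Leray projector. Set
$$
b=\mathbb P\pi\xi,\qquad \pi_T=\mathbb P\pi|_{\xi^\perp},\qquad m=E+\rho>0 .
$$
In the splitting $\mathbb R^3=\mathbb R\xi\oplus\xi^\perp$,

$$
M=\begin{pmatrix}m&b^T\\ b&E+\pi_T\end{pmatrix},\qquad
Q=\begin{pmatrix}m\ell&q_0b^T\\ p_0b&a_0+a_1\pi_T+h_4bb^T\end{pmatrix},\tag{2.5}
$$

with

$$
\begin{gathered}
m\ell=a_0+k_0+(a_1+k_1+k_2)\rho+h_4\rho^2,\\
p_0=a_1+k_1+h_4\rho,\qquad q_0=a_1+k_2+h_4\rho .
\end{gathered}\tag{2.6}
$$

The essential fact is that all the off-diagonal blocks in (2.5) are multiples of the same vector $b$. Put $p=p_0-\ell$, $q=q_0-\ell$ and
$$
N=E+\pi_T-\frac{bb^T}{m},\qquad Y=a_0+a_1\pi_T+\Big(h_4-\frac{\ell+p+q}{m}\Big)bb^T .
$$
For $W=\begin{pmatrix}1&-b^T/m\\0&I\end{pmatrix}$ we find
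$$
W^TMW=\begin{pmatrix}m&0\\0&N\end{pmatrix},\qquad W^TQW=\begin{pmatrix}m\ell&qb^T\\ pb&Y\end{pmatrix}.
$$
Thus $N>0$, and $M^{-1}Q$ is similar to

$$
\mathcal A=\begin{pmatrix}\ell&q\beta^T\\ p\beta&H\end{pmatrix},\qquad \beta=(mN)^{-1/2}b,\qquad H=N^{-1/2}YN^{-1/2}=H^T.\tag{2.7}
$$

The similarity is locally analytic in $(\kappa,\xi)$. For $\lambda\notin\operatorname{spec}H$ we have $\det(\lambda-\mathcal A)=f(\lambda)\det(\lambda-H)$, where

$$
f(\lambda)=\lambda-\ell-pq\;\beta\cdot(\lambda-H)^{-1}\beta,\qquad f'(\lambda)=1+pq\,|(\lambda-H)^{-1}\beta|^2,\tag{2.8}
$$

the second formula being for real $\lambda$. We shall use two conditions on $(\kappa,\xi)$.

**(C1)** The three roots lie in $(0,1)$.

**(C2)** Either $pq>0$, or there is a real $\lambda\notin\operatorname{spec}H$ with $f(\lambda)=0$ and $f'(\lambda)>0$.

A *symmetrizer* of a real matrix $A$ is a symmetric positive definite matrix $S$ such that $SA$ is symmetric.

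**Proposition 2.1.** *Condition (C2) is open. Near any point where it holds, $M^{-1}Q(\xi)$ has a symmetrizer that is analytic in $(\kappa,\xi)$.*

*Proof.* It suffices to treat $\mathcal A$. If $pq>0$, take $\operatorname{diag}(p/q,I)$.

In the second case, the implicit function theorem shows that the zero $\lambda$ persists and is analytic in $(\kappa,\xi)$. Put $y=(\lambda-H)^{-1}\beta$. Then $(1,py)$ is a right eigenvector of $\mathcal A$ for $\lambda$, and $(1,qy)$ is a left eigenvector. Their scalar product is $f'(\lambda)>0$. Hence $\mathbb R^3$ is the direct sum of the line through $(1,py)$ and the invariant plane
$$\{(-q\,y\cdot x,\ x):x\in\xi^\perp\}.$$
On this plane, in the coordinate $x$, the matrix $\mathcal A$ acts as $H-pq\,\beta y^T$.

The matrix $I+pq\,yy^T$ has eigenvalues $1$ and $f'(\lambda)$, so it is positive definite. Using $Hy=\lambda y-\beta$ and $\lambda-pq\,\beta\cdot y=\ell$, we obtain
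$$
(I+pq\,yy^T)(H-pq\,\beta y^T)=H-pq\,(\beta y^T+y\beta^T)+pq\,\ell\,yy^T,
$$
which is symmetric. In the coordinates of this direct sum, $\operatorname{diag}(1,\,I+pq\,yy^T)$ is the required symmetrizer. ∎

The two remaining roots may coincide, and when $pq>0$ all three may. We now show that (C2) is forced by stable causality. The mechanism is the collision of eigenvalues of opposite Krein signature, see [11]. Here it has to be produced with the few perturbations allowed by Definition 2.1.

**Proposition 2.2.** *A state is stably causal if and only if (C1) and (C2) hold for every unit vector $\xi$.*

*Proof.* Assume (C1) and (C2). By Proposition 2.1 and the compactness of the sphere, the roots are real for all nearby $\kappa$ and all $\xi$. By continuity they stay in $(0,1)$. So the state is stably causal.

Conversely, let $\phi\in\mathcal O$ and fix $\xi$. By (2.4), at a fixed state the shift $z$ acts on $(a_0,a_1,k_0,k_1,k_2)$ through an invertible linear map. By (2.6), we may equally prescribe small changes of $(a_0,a_1,\ell,p,q)$. The required shift is bounded by a constant times these changes, locally uniformly in the state.

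Adding $(tE,t)$ to $(a_0,a_1)$, with the $k_i$ fixed, adds $tM$ to $Q$ and translates the roots by $t$. Since $t$ may have either sign, (C1) follows. It remains to prove (C2) when $pq\le0$.

*Step 1: general position.* Perturbing first $\pi$ and then $z$, choose $(\phi_j,z_j)\to(\phi,0)$ such that, at each of these points,
$$
pq<0,\qquad a_0\ne a_1E,\qquad b\text{ is not orthogonal to any eigenvector of }\pi_T .
$$
Then $\beta$ is not orthogonal to any eigenvector of $H$. Otherwise there would be $x\neq0$ and $\alpha$ with $Yx=\alpha Nx$ and $b\cdot x=0$, so that
$$(a_0-\alpha E)x=(\alpha-a_1)\pi_Tx .$$
As $a_0\ne a_1E$, we have $\alpha\ne a_1$. So $x$ would be an eigenvector of $\pi_T$ orthogonal to $b$, which is excluded.

Consequently the matrix $H_j$ at $(\phi_j,z_j)$ has two distinct eigenvalues $\alpha_1,\alpha_2$, and the function (2.8) takes the form
$$
f_j(\lambda)=\lambda-\ell+\frac{c_1}{\lambda-\alpha_1}+\frac{c_2}{\lambda-\alpha_2},\qquad c_1,c_2>0 .
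$$
In particular $f_j'<1$ on the real line, away from the poles.

*Step 2: a one-parameter deformation.* Keep $\phi_j,a_0,a_1$ and the product $pq$ fixed. Replace $\ell$ by $\ell+t$ and $p+q$ by $p+q-t$. Since $pq<0$, this determines real numbers $p(t),q(t)$ for all $t$. Their derivatives are $-p/(p-q)$ and $q/(p-q)$, which have modulus less than one. The sum $\ell+p+q$ does not change, so neither do $H_j$ and $\beta$. Thus $f_j$ is replaced by $f_j-t$.

By stable causality there is $\delta>0$, *independent of $j$* for large $j$, such that all three solutions of $f_j(\lambda)=t$ lie in $[0,1]$ whenever $|t|<\delta$. These solutions are simple, because a multiple one would produce non-real solutions for some nearby real $t$.

*Step 3: a uniform gap.* Since $f_j(\lambda)\sim\lambda$ at infinity, the residues of $1/f_j$ add up to $1$. Hence $f_j$ has a zero $\lambda_j$ with $f_j'(\lambda_j)>0$. Continue it to a solution $\lambda_j(t)$ of $f_j=t$ for $|t|<\delta$. By simplicity, $0<f_j'<1$ along this branch, so $\lambda_j'(t)>1$. Therefore the interval $(\lambda_j-\delta,\lambda_j+\delta)$ contains no eigenvalue of $H_j$, and $f_j'>0$ on it.

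Along a subsequence, $\lambda_j\to\lambda_*$. The interval $J=(\lambda_*-\delta,\lambda_*+\delta)$ contains no eigenvalue of $H$. Moreover $f(\lambda_*)=0$ and $f'\ge0$ on $J$. Since $pq\le0$, formula (2.8) shows that $f'$ is concave on $J$. It is not identically zero there, being a rational function with limit $1$ at infinity. A nonnegative concave function that vanishes at an interior point vanishes identically. So $f'(\lambda_*)>0$, which is (C2). ∎

Clearly $\mathcal O\subset\operatorname{int}\mathcal K$. The next statement shows that equality is the rule. Its proof is the usual Baire argument for semicontinuous families of sets [9].

**Proposition 2.3.** *Take any model (1.1). For all $z$ in a residual subset of $\mathbb R^5$, the model shifted by $z$ satisfies $\mathcal O=\operatorname{int}\mathcal K$.*

*Proof.* For each ball $\mathcal B$ in a countable base of $\mathcal U$, let $Z_{\mathcal B}=\{z:\mathcal B\not\subset\mathcal K_z\}$. This set is open by continuity of the roots, so its boundary is nowhere dense. Let $z$ lie outside all these boundaries, and let $\phi\in\operatorname{int}\mathcal K_z$. Choose $\mathcal B$ with $\phi\in\mathcal B\subset\mathcal K_z$. Then $z\notin\overline{Z_{\mathcal B}}$, so $\mathcal B\subset\mathcal K_{z'}$ for all $z'$ near $z$. ∎

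For the standard models no appeal to genericity is needed.

**Proposition 2.4.** *In each of the following models, every state satisfying (C1) for all $\xi$ is stably causal:*

(a) *the minimal model: $P=P(\varepsilon)$ with $P_\varepsilon\ge0$, $h_0>0$, $d_0\ge0$, and all other coefficients zero;*

(b) *the conformal DNMR model: $P=\varepsilon/3$, $h_0=E/5$, $h_1=4/3$, $h_2=10/7$, $d_0=d_1=h_4=0$, and $h_3\in\{0,-2\}$.*

*Proof.* In case (a), $q=-(\frac43h_0+d_0)/m<0$ and $p=-\ell=q-P_\varepsilon<0$. So $pq>0$.

In case (b), $m\ell=\frac35E+\frac{15}7\rho$. When $\xi$ is an eigenvector of $\pi$, the number $\ell$ is a root. So (C1) confines the spectrum of $\pi$ to $(-\frac7{25}E,\frac7{20}E)$. The same bounds then hold for $\rho$ and $\pi_T$, for every $\xi$. We have $p_0=\frac{11}7$. Setting $Z=a_0+a_1\pi_T-q_0(E+\pi_T)$, we find

$$
\begin{aligned}
h_3=0:&\qquad q_0=\tfrac47,&& Z=-\tfrac{13}{35}E+\tfrac5{14}\rho-\tfrac3{14}\pi_T<0,\\
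h_3=-2:&\qquad q_0=\tfrac{11}7,&& Z=-\tfrac{48}{35}E-\tfrac17\rho-\tfrac57\pi_T<0 .
\end{aligned}
$$

If $\ell\notin[q_0,p_0]$, then $pq>0$. Otherwise $q\le0\le p$, and
$$Y-q_0N=Z-\frac pm\,bb^T<0,$$
so that $H<q_0$. If $pq=0$, then $\lambda=\ell$ satisfies (C2). If $pq<0$, then (2.5) gives $\det(q_0M-Q)=mq\det(-Z)<0$, hence $f(q_0)<0$. As $f$ is convex on $[q_0,\infty)$ and tends to $+\infty$, it has a zero with positive derivative. ∎

## 3. Main result

Let $X=\mathbb R^3$ or $\mathbb T^3$. If $X=\mathbb R^3$, let $\bar U$ be a constant solution of (2.1). If $X=\mathbb T^3$, put $\bar U=0$.

**Theorem 3.1.** *Let $s>5/2$ and $U_0=(v_0,\phi_0)\in\bar U+H^s(X)$. Assume that $\phi_0$ takes its values in a compact subset of $\mathcal O$.*

(i) *There are $T^*\in(0,\infty]$ and a unique maximal solution $U$ of (1.1)–(1.2) with datum $U_0$ such that*
$$
U-\bar U\in C([0,T^*),H^s)\cap C^1([0,T^*),H^{s-1})
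$$
*and $\phi$ stays in a compact subset of $\mathcal O$ on each compact time interval.*

(ii) *For $T<T^*$, the map from data to solutions is defined near $U_0$ and is continuous from $\bar U+H^s$ to $\bar U+C([0,T],H^s)$.*

(iii) *If $T^*<\infty$, then either $\|U(t)\|_{W^{1,\infty}}$ is unbounded as $t\to T^*$, or $\phi$ does not remain in any compact subset of $\mathcal O$.*

(iv) *Two such solutions whose data agree in $\{|x-x_0|\le R\}$ agree in the cone $\{t+|x-x_0|<R\}$, as long as both exist.*

**Theorem 3.2.** *At a state $\phi\notin\mathcal K$, at least one of the following occurs.*

(a) *The Cauchy problem is ill posed, in the sense of [14, Definition 1.1], near the spatially homogeneous solution with datum $(0,\phi)$.*

(b) *Some spacelike hyperplane is characteristic at $(0,\phi)$.*

*For the generic models of Proposition 2.3, every open set of states not contained in $\mathcal O$ contains such a state.*

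Alternative (a) means the following. However large $r$ is, and however small the time interval and the ball, there is no local flow satisfying a Hölder estimate of exponent $\alpha\in(1/2,1]$ from $H^r$ to $W^{1,\infty}$ at that solution.

The analytic input is the standard paradifferential theory of symmetrizable systems, which we recall from [16, Chapter 7] and [18, §5.2].

**Theorem A.** *Let $A_1,A_2,A_3$ be smooth real square matrices on an open set $\mathcal V$ of a Euclidean space. Assume that $\sum\eta_jA_j(V)$ has a symmetrizer that is smooth on $\mathcal V\times(\mathbb R^3\setminus\{0\})$ and homogeneous of degree $0$ in $\eta$.*

1. *Let $V(t,x)$ be Lipschitz with values in a compact subset of $\mathcal V$, and let $K(t,x)$ be bounded. Then every $H^1$ solution of $\partial_tW+\sum A_j(V)\partial_jW=KW$ on a time strip satisfies $\|W(t)\|_{L^2}\le Ce^{Ct}\|W(0)\|_{L^2}$.*
2. *For a quasilinear system $\partial_tU+\sum A_j(U)\partial_jU=F(U)$ with $F$ smooth on $\mathcal V$, statements (i)–(iii) above hold, with compact subsets of $\mathcal V$ as ranges of $U$.*

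We construct the symmetrizer in two steps. Call $\kappa$ *admissible* if $M>0$ and (C1), (C2) hold for all unit vectors $\xi$. The admissible $\kappa$ form an open set.

**Lemma 3.1.** *Let $\bar\kappa$ be admissible and $\bar\xi\ne0$. Near $(\bar\kappa,\bar\xi)$ there is an analytic matrix $S(\kappa,\xi)$ that symmetrizes $L(\zeta_0,\xi)$ for every $\zeta_0$.*

*Proof.* Write $\mathsf A=M^{-1}Q(\xi)$ and $\tilde B=M^{-1}B(\xi)$, so that $\tilde BC=\mathsf A$. Let $S_0$ be the symmetrizer of $\mathsf A$ from Proposition 2.1, extended by homogeneity. By (C1), $\mathsf A$ is invertible and $S_0\mathsf A>0$. Let $S$ be the matrix of the quadratic form
$$
S_0\mathsf Aw\cdot w+S_0\tilde B\phi'\cdot\tilde B\phi'+|\phi'-C\mathsf A^{-1}\tilde B\phi'|^2 .
$$
It is positive definite. The map $\phi'\mapsto\phi'-C\mathsf A^{-1}\tilde B\phi'$ vanishes on the range of $C$. Hence the associated bilinear form, evaluated on $(\tilde B\phi_1',Cw_1)$ and $(w_2,\phi_2')$, equals
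$$
S_0\mathsf A\tilde B\phi_1'\cdot w_2+S_0\mathsf Aw_1\cdot\tilde B\phi_2' .
$$
This expression is symmetric in the indices $1$ and $2$. ∎

Next we leave the rest frame. Let $\Gamma=\{\zeta_0>|\xi|\}$ be the cone of future timelike covectors. That symmetrizability survives a change of time direction is a theorem of Métivier [17]. In the analytic case needed here we give a short proof, based on the contour integral of Markus and Matsaev [15].

**Lemma 3.2.** *The matrix $A=L(\nu)^{-1}L(\eta)$ has a smooth symmetrizer $\Sigma(\kappa,\nu,\eta)$ on the set where $\kappa$ is admissible, $\nu\in\Gamma$ and $\eta\in\mathbb R^4\setminus\mathbb R\nu$.*

*Proof.* A convex combination of symmetrizers is a symmetrizer. By a partition of unity, it is enough to work near a fixed point $(\bar\kappa,\bar\nu,\bar\eta)$. In Steps 1 and 2 we take $\kappa=\bar\kappa$.

*Step 1: hyperbolicity.* By (2.2) and (C1), the polynomial $\det L$ is hyperbolic in the direction $e=(1,0)$ and does not vanish on $\Gamma$. By Gårding's theorem [10], it is hyperbolic in every direction of $\Gamma$, that is,

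$$
\det L(\zeta+i\gamma)\ne0\qquad\text{for }\zeta\in\mathbb R^4,\ \gamma\in\Gamma.\tag{3.1}
$$

In particular $L(\bar\nu)$ is invertible and the eigenvalues of $A$ at the fixed point are real.

*Step 2: positivity on the kernels.* Let $\bar\tau$ be one of these eigenvalues, and put $\bar\zeta=\bar\tau\bar\nu-\bar\eta\neq0$. The eigenspace is $K=\ker L(\bar\zeta)$; let $k=\dim K$. By (2.2), the spatial part of $\bar\zeta$ is not zero, so Lemma 3.1 applies. The matrix $\mathcal T(\zeta)=S(\xi)L(\zeta)$ extends holomorphically near $\bar\zeta$ as a complex symmetric matrix, and $S$ stays invertible.

Let $\mathcal D_\gamma$ be the compression to $K$ of the directional derivative $\partial_\gamma\mathcal T(\bar\zeta)$. It is symmetric and linear in $\gamma$. Also $\mathcal D_e>0$, since it is the compression of $S$. The real symmetric matrix $\mathcal T(\bar\zeta)$ is invertible on $K^\perp$. Expanding in blocks with respect to $K\oplus K^\perp$ gives

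$$
\det\mathcal T(\bar\zeta+t\gamma)=c\,t^k\big(\det\mathcal D_\gamma+O(t)\big),\qquad c\ne0,\tag{3.2}
$$

uniformly for bounded complex $\gamma$.

We claim that $\mathcal D_\gamma\ge0$ for $\gamma\in\Gamma$. If not, $\det(\mathcal D_\gamma+\mu\mathcal D_e)=0$ for some $\mu>0$. By (3.1), for small $t>0$ the function
$$
\chi\mapsto t^{-k}\det\mathcal T\big(\bar\zeta+t(i\gamma+\chi e)\big)
$$
has no zero in the disc $|\chi-i\mu|<\mu/2$. By (3.2), it converges there uniformly to $c\det(i\mathcal D_\gamma+\chi\mathcal D_e)$. This is a nonzero polynomial vanishing at $i\mu$, which contradicts Hurwitz's theorem. The claim follows.

For small $\delta>0$ we have $\bar\nu-\delta e\in\Gamma$, so
$$\mathcal D_{\bar\nu}=\mathcal D_{\bar\nu-\delta e}+\delta\mathcal D_e>0 .$$
By (3.2), the algebraic multiplicity of $\bar\tau$ is therefore $k$. Inverting in blocks, we also get

$$
\mathcal T(\tau\bar\nu-\bar\eta)^{-1}=\frac{\mathcal D_{\bar\nu}^{-1}\oplus0}{\tau-\bar\tau}+O(1)\qquad\text{as }\tau\to\bar\tau.\tag{3.3}
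$$

*Step 3: the symmetrizer.* Carry out Step 2 for each distinct eigenvalue $\tau_j$, obtaining $S_j,\mathcal T_j,K_j$. The spaces $K_j$ span $\mathbb R^{11}$. Fix a small $r>0$. For $(\kappa,\nu,\eta)$ near the fixed point, define
$$
\Xi=\sum_j\frac1{2\pi i}\oint_{|\tau-\tau_j|=r}\mathcal T_j(\tau\nu-\eta)^{-1}\,d\tau .
$$
This matrix is analytic in $(\kappa,\nu,\eta)$. It is symmetric, and it is real because $\mathcal T_j$ is real on real covectors. At the fixed point, (3.3) shows that it is a sum of nonnegative matrices with ranges $K_j$. So $\Xi$ is positive definite there, and also nearby.

Finally, $(\tau-A)\mathcal T_j^{-1}=L(\nu)^{-1}S_j^{-1}$ is holomorphic in the $j$-th disc. Hence
$$
A\,\Xi=\sum_j\frac1{2\pi i}\oint_{|\tau-\tau_j|=r}\tau\,\mathcal T_j(\tau\nu-\eta)^{-1}\,d\tau
$$
is symmetric, and $\Sigma=\Xi^{-1}$ symmetrizes $A$. ∎

*Proof of Theorem 3.1 (i)–(iii).* Let $\mathcal V=\mathbb R^3\times\mathcal O$. By Proposition 2.2, $\kappa(\phi)$ is admissible on $\mathcal V$. The covector $dt$ has components $(\sqrt{1+|v|^2},v)\in\Gamma$. So (2.1) can be solved for $\partial_tU$, and its symbol is
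$$
G^{-1}L(dt)^{-1}L(\eta_jdx^j)\,G .
$$
For $|\eta|=1$, this symbol has the smooth symmetrizer $G^T\Sigma\,G$, where $\Sigma$ is evaluated at $\kappa(\phi)$ and at the frame components of $dt$ and $\eta_jdx^j$. Extend it by homogeneity and apply Theorem A. ∎

**Remark 3.1.** At the fixed point, the proofs of Lemmas 3.1 and 3.2 use only (C2) and the fact that the roots lie in $(0,1]$. They give a symmetrizer in a full neighborhood. Local existence and uniqueness therefore extend to states that satisfy (C2) and have luminal speeds.

### 3.1. Uniqueness in cones

We prove (iv) by the usual sweeping with spacelike hypersurfaces. For $X=\mathbb T^3$, we first lift the solutions to $\mathbb R^3$.

Let $U_1,U_2$ be defined on $[0,T]$. Every point of the cone with $t<T$ lies in a subcone of radius at most $T$, so we may assume $R\le T$. The difference $W=U_1-U_2$ solves
$$
L(dx^\mu)\,G(U_1)\,\partial_\mu W=KW,
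$$
where $L$ is evaluated at $U_1$ and $K$ is bounded. For $t<0$, extend $W$ and $K$ by zero and $U_1$ by its initial value. For small $\delta>0$, introduce the new time
$$
t'=t+(1-\delta)\big(|x-x_0|^2+\delta^2\big)^{1/2}.
$$

The strip $0\le t'\le(1-\delta)R$ meets $\{t\geq0\}$ only where $|x-x_0|<R$ and $t<R$. In this strip, $W$ is therefore a Lipschitz solution with compact support, and it vanishes at $t'=0$. The covector $dt'$ is Lipschitz, and its frame components stay in a compact subset of $\Gamma$. By Lemma 3.2, the system in the coordinates $(t',x)$ satisfies the hypotheses of Theorem A(1), with $V=(U_1,dt')$. So $W=0$ in the strip. Letting $\delta\to0$ proves (iv). ∎

### 3.2. Optimality

We prove Theorem 3.2. If $\phi\notin\mathcal K$, there are a unit vector $\xi$ and a root $\lambda\notin[0,1]$.

Suppose that $\lambda\notin[0,\infty)$. At $v=0$ we have $L(dt)=I$, so by (2.2) the symbol at $(0,\phi)$ has the non-real eigenvalues $\pm\sqrt\lambda$. Theorem 1.2 of Lerner, Nguyen and Texier [14] states that a quasilinear system with smooth coefficients is ill posed near any smooth solution whose initial symbol has a non-real eigenvalue. This gives (a).

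Suppose that $\lambda>1$. Then $(\sqrt\lambda,\xi)$ is a timelike characteristic covector, which gives (b).

The last assertion holds because $\mathcal O=\operatorname{int}\mathcal K$ for the models of Proposition 2.3. ∎

## 4. The Einstein–Israel–Stewart system

We now let $g$ be unknown, and couple (1.1) to
$$
\operatorname{Ric}(g)-\tfrac12\operatorname{Scal}(g)\,g+\Lambda g=T,\tag{4.1}
$$
where $\Lambda$ is a constant. No further condition on the fluid is required.

**Theorem 4.1.** *Let $s>5/2$. On $\mathbb T^3$, let a Riemannian metric in $H^{s+1}$, a second fundamental form in $H^s$ and fluid data in $H^s$ satisfy the Einstein constraint equations. Assume that the initial states lie in $\mathcal O$. Then, for some $T_0>0$, system (1.1), (1.2), (4.1) has a solution with*
$$
g\in C([0,T_0],H^{s+1})\cap C^1([0,T_0],H^s),\qquad U\in C([0,T_0],H^s)\cap C^1([0,T_0],H^{s-1}).
$$
*It is unique in wave coordinates with unit lapse and zero shift at $t=0$.*

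*Proof.* We use the reduction to wave coordinates of Choquet-Bruhat [4]. The initial values of $\partial_tg_{0\mu}$ are fixed by the gauge condition, and (4.1) becomes
$$g^{\alpha\beta}\partial_\alpha\partial_\beta g_{\mu\nu}=\mathcal N_{\mu\nu}(g,\partial g,U).$$
This is a symmetric hyperbolic first order system for $(g,\partial g)$, and it contains no derivative of $U$.

To define $U$, replace the Minkowski frame by the $g$-orthonormal frame obtained from the unit normal to the slices and from $\partial_1,\partial_2,\partial_3$ by the Gram–Schmidt process. This frame is a smooth function of $g$. The fluid equations keep the form (2.1), and $dt$ still has components in $\Gamma$. The connection coefficients enter only the source, which becomes a smooth function of $(g,\partial g,U)$.

The principal symbol of the system for $(g,\partial g,U)$ is thus block diagonal. The first block has a Friedrichs symmetrizer, and the second has the symmetrizer of Lemma 3.2. Theorem A gives a unique solution.

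Since $\nabla_\mu T^{\mu\nu}=0$, the Bianchi identity shows that the gauge vector solves a linear homogeneous wave equation. Its Cauchy data vanish by the constraint equations. So it vanishes, and (4.1) holds. ∎

## 5. A causal model that is not strongly hyperbolic

We finally show that stable causality cannot be replaced by causality in our construction, even when the speeds are nonzero and strictly subluminal on an open set of states. For $\varepsilon>0$, take
$$
P=\frac\varepsilon3,\qquad h_0=\frac E5,\qquad d_0=\frac E{15},\qquad d_1=\frac13,\qquad h_1=h_2=h_3=h_4=0 .
$$
This is a DNMR model whose transport coefficients are all nonnegative, as required in [1]. Let $m_1\le m_2\le m_3$ be the eigenvalues of $M$.

**Proposition 5.1.** *On the nonempty open set of states where $E/5<m_1<3E/10$, condition (C1) holds for every $\xi$. At each of these states, the rest frame symbol fails to be diagonalizable for some $\xi$.*

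*Proof.* By (2.4) and (2.6),
$$
\ell=\tfrac23,\qquad q=0,\qquad p=-\tfrac23,\qquad H=\tfrac E5N^{-1}.
$$
The matrix $\mathcal A$ is block triangular, so the roots are $2/3$ and the eigenvalues of $H$. Since $N$ is a Schur complement of $M$, the matrix $N^{-1}$ is the compression of $M^{-1}$ to $\xi^\perp$. Hence $0<H\le E/(5m_1)<1$, which is (C1).

Because $m_3\ge E$, we have $1/m_3<10/(3E)<1/m_1$. In the plane spanned by orthonormal eigenvectors for $m_1$ and $m_3$, we can therefore choose orthonormal vectors $\xi,x$ with
$$x\cdot M^{-1}x=\frac{10}{3E}.$$
They are not eigenvectors of $M$. So $b$ and $\beta$ are nonzero multiples of $x$, and $Hx=\frac23x$. On the plane spanned by $\xi$ and $x$, the matrix $\mathcal A$ is
$$
\begin{pmatrix}2/3&0\\ -\frac23\,\beta\cdot x&2/3\end{pmatrix},
$$
which is not diagonalizable. Since $L(0,\xi)^2$ is block diagonal with first block $M^{-1}Q(\xi)$, the matrix $L(0,\xi)$ is not diagonalizable either. ∎

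At these states there is no symmetrizer, and the principal part with frozen coefficients is not well posed in $L^2$. They belong to $\operatorname{int}\mathcal K\setminus\mathcal O$, so this model is one of the exceptions allowed by Proposition 2.3. We do not decide whether the nonlinear problem is solvable there with a loss of derivatives.

## References

[1] F. S. Bemfica, M. M. Disconzi, V. Hoang, J. Noronha, M. Radosz, Nonlinear constraints on relativistic fluids far from equilibrium, *Phys. Rev. Lett.* 126 (2021), 222301.

[2] F. S. Bemfica, M. M. Disconzi, J. Noronha, Causality of the Einstein–Israel–Stewart theory with bulk viscosity, *Phys. Rev. Lett.* 122 (2019), 221602.

[3] R. Bianchini, R. Natalini, Local existence of smooth solutions to multiphase models in two space dimensions, arXiv preprint (2016).

[4] Y. Choquet-Bruhat, *General Relativity and the Einstein Equations*, Oxford University Press, 2009.

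[5] I. Cordeiro, F. S. Bemfica, E. Speranza, J. Noronha, Nonlinear causality and strong hyperbolicity of baryon-rich Israel–Stewart hydrodynamics, arXiv:2510.01512.

[6] I. Cordeiro, E. Speranza, F. S. Bemfica, M. M. Disconzi, J. Noronha, Nonlinear causality and strong hyperbolicity of Einstein–Israel–Stewart theories of transient relativistic fluid dynamics, arXiv:2607.05639.

[7] G. S. Denicol, H. Niemi, E. Molnár, D. H. Rischke, Derivation of transient relativistic fluid dynamics from the Boltzmann equation, *Phys. Rev. D* 85 (2012), 114047.

[8] M. M. Disconzi, Recent developments in mathematical aspects of relativistic fluids, *Living Rev. Relativ.* 27 (2024); arXiv:2308.09844.

[9] M. K. Fort, Points of continuity of semi-continuous functions, *Publ. Math. Debrecen* 2 (1951), 100–102.

[10] L. Gårding, An inequality for hyperbolic polynomials, *J. Math. Mech.* 8 (1959), 957–965.

[11] I. Gohberg, P. Lancaster, L. Rodman, *Indefinite Linear Algebra and Applications*, Birkhäuser, 2005.

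[12] W. A. Hiscock, L. Lindblom, Stability and causality in dissipative relativistic fluids, *Ann. Phys.* 151 (1983), 466–496.

[13] W. Israel, J. M. Stewart, Transient relativistic thermodynamics and kinetic theory, *Ann. Phys.* 118 (1979), 341–372.

[14] N. Lerner, T. Nguyen, B. Texier, The onset of instability in first-order systems, *J. Eur. Math. Soc.* 20 (2018), 1303–1373; arXiv:1504.04477.

[15] A. S. Markus, *Introduction to the Spectral Theory of Polynomial Operator Pencils*, American Mathematical Society, 1988.

[16] G. Métivier, *Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems*, Edizioni della Normale, 2008.

[17] G. Métivier, $L^2$ well-posed Cauchy problems and symmetrizability of first order systems, *J. Éc. polytech. Math.* 1 (2014), 39–70.

[18] M. E. Taylor, *Pseudodifferential Operators and Nonlinear PDE*, Birkhäuser, 1991.
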